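\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SI{\operatorname{SI}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\coker{\operatorname{coker}}
\newcommand\K{\mathsf{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cB{\mathcal{B}}
\newcommand\into{\hookrightarrow}
\newcommand\onto{\twoheadrightarrow}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. #2}\par\smallskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exple}{Example}

\begin{document}
\title[A gap theorem for bidilations]{A sharp gap theorem for bidilated Littlewood-Richardson coefficients}
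\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given three partitions with $c_{\lambda,\mu}^\nu>0$, multiply each part by $p$, repeat it $q$ times, and let $c(p,q)$ be the resulting Littlewood-Richardson coefficient. This function equals $1$ if $c_{\lambda,\mu}^\nu=1$, and Chaput and Ressayre showed that it equals $\binom{p+q}{q}$ if $c_{\lambda,\mu}^\nu=2$.

We treat triples of arbitrary multiplicity. Either $c(p,q)$ is a product of binomials $\binom{ap+bq}{bq}$, or, for all $p$ and $q$, it is at least the dimension of the space of $\SL_q\times\SL_q$-invariants of degree $pq$ of three $q\times q$ matrices. One triple attains this bound for all $p$ and $q$. In the second case $\log c(p,q)$ has order $q^2\log(1+p/q)$, uniformly for $p\geq q$. The lower bound is proved for semi-invariants of all acyclic quivers.
\end{abstract}

\maketitle

\section{Introduction}

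For a partition $\lambda$ and positive integers $p,q$, let $\lambda(p,q)$ be obtained by replacing each box of the Young diagram by a rectangle with $p$ columns and $q$ rows. Fix partitions $\lambda,\mu,\nu$ with at most $n$ parts and a nonzero Littlewood-Richardson coefficient $c_{\lambda,\mu}^\nu$. Our subject is the \emph{bidilation function}
$$
c(p,q)=c_{\lambda(p,q),\mu(p,q)}^{\nu(p,q)} .
$$
It is known for the two smallest values of $c(1,1)$.

\begin{theo}[\cite{KTW,CR}]\label{th:known}
If $c(1,1)=1$, then $c(p,q)=1$. If $c(1,1)=2$, then $c(p,q)=\binom{p+q}{q}$.
\end{theo}

The first assertion is a form of Fulton's conjecture. The second is the theorem of Chaput and Ressayre. Its case $q=1$, conjectured in \cite{KTT}, is due to Ikenmeyer \cite{Ike} and Sherman \cite{She}. An example at the end of \cite{CR} shows that the method used there fails for larger coefficients.

To state a result for all triples, set
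$$
\K(p,q)=\dim \CC[M_q\oplus M_q\oplus M_q]^{\SL_q\times\SL_q}_{pq},
$$
where $M_q$ is the space of $q\times q$ matrices, the group acts by left and right multiplication, and $pq$ is the degree. Chindris, Derksen and Weyman \cite[Section 4.1]{CDW} proved that $\K$ is the bidilation function of
\begin{equation}\label{eq:CDW}
\lambda=\mu=(3,2,1),\qquad \nu=(4,3,3,2),
\end{equation}
and that $\K(1,q)=\binom{q+2}{2}$ and $\K(2,q)=\binom{q+5}{5}$. This was their counterexample to Okounkov's log-concavity conjecture. Our main theorem says that $\K$ is the smallest bidilation function which is not a product of binomials, and that all such functions are polynomially equivalent.

\begin{theo}\label{th:main}
If $c_{\lambda,\mu}^\nu>0$, exactly one of the following holds.
\begin{enumerate}
\item \emph{(Tame case.)} There are $s\geq0$ and positive integers $a_i,b_i$ such that, for all $p,q\geq1$,
$$c(p,q)=\prod_{i=1}^s\binom{a_ip+b_iq}{b_iq}.$$
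\item \emph{(Wild case.)} There is a constant $C$, depending on the triple, such that, for all $p,q\geq1$,
$$\K(p,q)\leq c(p,q)\leq \K(p,q)^C.$$
\end{enumerate}
Moreover, $\log\K(p,q)$ lies between two positive constant multiples of
$$
g(p,q)=\min(p,q)^2\,\log\Big(1+\frac{\max(p,q)}{\min(p,q)}\Big).
$$
\end{theo}

The lower bound depends neither on the triple nor on $n$. By \eqref{eq:CDW} it cannot be improved at any $(p,q)$. Thus one small value controls the whole function.

\begin{coro}\label{cor:one}
If $c(p,q)<\K(p,q)$ for a single pair $(p,q)$, then $c$ is a product of binomials.
\end{coro}

Since $\K(1,1)=3$, Theorem~\ref{th:known} is the case $(p,q)=(1,1)$. We do not use Theorem~\ref{th:known} in the proof.

The number $c(p,q)$ is the dimension of the degree $p$ part of a graded ring $\cR(q)$, the section ring of a GIT-quotient of three flag varieties of $\GL_{nq}$. The argument of \cite{CR} rests on the injectivity of the restriction maps $\rho_{p,q}:\cR(q)_p\to S^q\cR(1)_p$.

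\begin{coro}\label{cor:gen}
In the tame case, every $\rho_{p,q}$ is injective and every $\cR(q)$ is generated in degree one. In the wild case, $\rho_{q,q}$ is not injective for large $q$, and there is $\varepsilon>0$ such that $\cR(q)$ needs a generator of degree at least $\varepsilon q$ for every $q$.
\end{coro}

Part of this picture is known. The stable decomposition of Derksen and Weyman \cite{DW11} gives the product formula when no summand is an imaginary non-isotropic root. For such a root, the degree of $p\mapsto c(p,q)$ is quadratic in $q$, as observed in \cite{CDW}; see also \cite{Chi}. This degree only describes $c(p,q)$ when $q$ is fixed and $p$ tends to infinity. What is new here is the sharp bound at every $(p,q)$, together with the order of growth in both variables and the resulting bound on generators.

\bigskip

Here is the idea of the proof. The coefficient $c(1,1)$ is the rank of Schofield's determinant $\Delta(X,Y)$, a polynomial in two quiver representations. One obtains $c(p,q)$ by substituting $p\times p$ matrices for the entries of $X$ and $q\times q$ matrices for those of $Y$.

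Suppose that the hypersurface $\Delta=0$ has a nonzero mixed curvature at some smooth point. A weighted zoom at this point turns $\Delta$ into $x_0+y_0+x_1y_1$. The zoom is compatible with matrix substitution, and the limit has rank $\K(p,q)$. This gives the lower bound.

The main work is to show that zero curvature forces tameness. If the curvature vanishes and the GIT-quotient has dimension at least two, ampleness produces a locus of codimension two on which $\partial_X\Delta=0$. A dimension count along this locus shows that a component of $\{\Delta=0\}$ comes from smaller representations, and an induction follows. The dimension counts take place on Schofield's varieties of homomorphisms \cite{Sch}. Studying homomorphisms along a special locus of semistable points is an idea of Belkale \cite{Bel}, also used in \cite{She}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Semi-invariants of quivers}

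\subsection{Notation}

Let $Q$ be a quiver without oriented cycles. We work over $\CC$. For a dimension vector $\alpha$, let $R_\alpha$ be the space of representations, let $G_\alpha=\prod_x\GL_{\alpha_x}$, and let $|\alpha|=\sum_x\alpha_x$. For $X\in R_\alpha$ and $Y\in R_\beta$, the map
$$
d_{X,Y}:\bigoplus_{x}\Hom(X_x,Y_x)\longrightarrow\bigoplus_{a}\Hom(X_{ta},Y_{ha}),\qquad
\phi\longmapsto (Y_a\phi_{ta}-\phi_{ha}X_a)_a
$$
has kernel $\Hom(X,Y)$ and cokernel $\Ext(X,Y)$. The difference of their dimensions is the Euler form $\langle\alpha,\beta\rangle$. If $X'$ is a subrepresentation of $X$ and $Y'$ is a quotient of $Y$, then
\begin{equation}\label{eq:onto}
\Ext(X,Y)\longrightarrow\Ext(X',Y')\quad\text{is surjective.}
\end{equation}

Let $\ext(\alpha,\beta)$ be the minimal dimension of $\Ext(X,Y)$. We write $\alpha'\into\alpha$ if a general element of $R_\alpha$ has a subrepresentation of dimension $\alpha'$. Every element then has one, the condition being closed. We define $\beta\onto\beta'$ in the same way with quotients. By \cite[Theorems 3.3 and 5.4]{Sch},
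\begin{equation}\label{eq:sch}
\alpha'\into\alpha\iff\ext(\alpha',\alpha-\alpha')=0,\qquad
\ext(p\alpha,q\beta)=pq\,\ext(\alpha,\beta).
\end{equation}
In particular, the relations $\into$ and $\onto$ are preserved by dilation.

\subsection{Schofield's determinant}\label{sec:det}

A pair $(\alpha,\beta)$ is \emph{orthogonal} if $\langle\alpha,\beta\rangle=\ext(\alpha,\beta)=0$. Then
$$\Delta(X,Y)=\det d_{X,Y}$$
is a nonzero semi-invariant of $G_\alpha\times G_\beta$. It is multiplicative, up to sign, on block triangular representations whose diagonal blocks also give square matrices. Let $\Theta$ be its zero set. For the pair $(p\alpha,q\beta)$ we write $\Delta_{p,q}$ and $\Theta_{p,q}$.

The functions $\Delta(X,\cdot)$ on $R_\beta$ have weight $\langle\alpha,\cdot\rangle$. Let $\SI(\beta)_\alpha$ be the space of all semi-invariants of this weight. Weights are characters of $G_\beta$, so only their coordinates on the support of $\beta$ matter. We use the following results of Derksen and Weyman \cite[Theorem 1 and Corollary 1]{DW00}.
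\begin{itemize}
\item The functions $\Delta(X,\cdot)$, for $X\in R_\alpha$, span $\SI(\beta)_\alpha$.
\item Every nonzero weight space of semi-invariants on $R_\beta$ equals $\SI(\beta)_\alpha$ for some orthogonal pair $(\alpha,\beta)$.
\end{itemize}
The \emph{rank} of a polynomial $f(X,Y)$ is the dimension of the span of the functions $f(X,\cdot)$. Equivalently, it is the largest size of an invertible matrix $(f(X_i,Y_j))$. So $\alpha\circ\beta:=\dim\SI(\beta)_\alpha$ is the rank of $\Delta$.

Consider the GIT-quotient $M_\alpha(\beta)=\operatorname{Proj}\bigoplus_p\SI(\beta)_{p\alpha}$, see \cite{King}. By \cite[Corollary 1]{DW02}, $p\alpha\circ\beta$ is a polynomial in $p\geq0$ with constant term $1$. Its degree is $\dim M_\alpha(\beta)$.

A representation $Y$ is semistable if $\Delta_{p,1}(\cdot,Y)\neq0$ for some $p\geq1$. From \eqref{eq:onto} and \eqref{eq:sch} we get:
\begin{equation}\label{eq:ss}
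\text{if a semistable $Y$ has a quotient of dimension $\beta'$, then $\ext(\alpha,\beta')=0$.}
\end{equation}

\subsection{The stable decomposition}\label{sec:stable}

A general $Y\in R_\beta$ has a filtration with stable factors. Let $\beta_i$ be their distinct dimension vectors and $b_i$ the multiplicities. We use three facts from \cite[Section 3, in particular Theorem 3.16]{DW11}.
\begin{itemize}
\item $\dim M_\alpha(\beta_i)=1-\langle\beta_i,\beta_i\rangle$.
\item $\SI(\beta)_{p\alpha}\simeq\bigotimes_iS^{b_i}\SI(\beta_i)_{p\alpha}$.
\item The decomposition of $q\beta$ consists of $qb_i$ copies of each $\beta_i$ with $\langle\beta_i,\beta_i\rangle\geq0$, and one copy of $q\beta_i$ for each $\beta_i$ with $\langle\beta_i,\beta_i\rangle<0$. In the latter case $b_i=1$.
\end{itemize}
By polynomiality, $p\alpha\circ\beta_i=1$ if $\langle\beta_i,\beta_i\rangle=1$, and $p\alpha\circ\beta_i=a_ip+1$ with $a_i\geq1$ if $\langle\beta_i,\beta_i\rangle=0$. Setting $d(q)=\dim M_\alpha(q\beta)$, we obtain
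\begin{align*}
p\alpha\circ q\beta&=\prod_{\langle\beta_i,\beta_i\rangle=0}\binom{a_ip+b_iq}{b_iq}\prod_{\langle\beta_i,\beta_i\rangle<0}p\alpha\circ q\beta_i,\\
d(q)&=\sum_{\langle\beta_i,\beta_i\rangle=0}b_iq+\sum_{\langle\beta_i,\beta_i\rangle<0}\big(1-q^2\langle\beta_i,\beta_i\rangle\big).
\end{align*}

Call the pair \emph{tame} if no $\langle\beta_i,\beta_i\rangle$ is negative. By these formulas, each of the following conditions is equivalent to tameness:
\begin{equation}\label{eq:tame}
d(q)=O(q);\qquad d(2)=2d(1);\qquad p\alpha\circ q\beta\text{ is a product of binomials }\tbinom{ap+bq}{bq}.
\end{equation}
A pair with $d(1)\leq1$ is tame. By the last condition, tameness passes to $(p\alpha,q\beta)$. It is also unchanged when the roles of $\alpha$ and $\beta$ are exchanged by passing to the opposite quiver.

\section{Geometric formulation of the main theorem}

Let $f$ be a holomorphic function on a product of two manifolds. We call a zero $(x,y)$ of $f$ \emph{curved} if the partial differentials $\partial_xf$ and $\partial_yf$ are both nonzero there, and
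$$
\partial_\xi\partial_\eta f\neq0\quad\text{for some }\xi\in\ker\partial_xf,\ \eta\in\ker\partial_yf .
$$
Curved zeros form an open subset of the zero set. The notion is unchanged if $f$ is multiplied by a unit or pulled back by a product of two submersions. A curved zero of the restriction of $f$ to a product of submanifolds is a curved zero of $f$.

An orthogonal pair, or a component of $\Theta$, is \emph{curved} if it carries a curved zero of $\Delta$. Otherwise it is \emph{flat}. Near a curved zero, both projections of $\Theta$ are submersions. So a curved pair has a curved zero $(X,Y)$ with $X$ general in $R_\alpha$ and $Y$ general in $R_\beta$.

\begin{theo}\label{th:geo}
Let $(\alpha,\beta)$ be an orthogonal pair for an acyclic quiver.
\begin{enumerate}
\item If it is curved, then $p\alpha\circ q\beta\geq\K(p,q)$ for all $p,q\geq1$.
\item If it is flat, then it is tame.
\end{enumerate}
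\end{theo}

To apply this to partitions, take the star quiver with three arms, and let $\beta$ take the values $1,2,\dots,n$ along each arm. As in \cite{DW00}, use the weight whose coordinates on the arms are given by the successive differences of $\lambda$, $\mu$ and the dual of $\nu$. Its weight space has dimension $c_{\lambda,\mu}^\nu>0$, so it is $\SI(\beta)_\alpha$ for an orthogonal pair $(\alpha,\beta)$.

For the pair $(p\alpha,q\beta)$, the first arm contributes the Schur module with $p(\lambda_i-\lambda_{i+1})$ columns of height $qi$, and similarly for the other arms. Hence
\begin{equation}\label{eq:LR}
\cR(q)=\bigoplus_p\SI(q\beta)_{p\alpha},\qquad c(p,q)=p\alpha\circ q\beta .
\end{equation}
The map $\rho_{p,q}$ is the restriction to direct sums of $q$ elements of $R_\beta$.

\section{Preparation of the proof of the main theorem}

\subsection{Orders of magnitude}

\begin{lemma}\label{lem:growth}
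Every bidilation function satisfies $\log c(p,q)=O(g(p,q))$. There is $\varepsilon>0$ such that $\log\K(p,q)\geq\varepsilon\, g(p,q)$ for all $p,q\geq1$.
\end{lemma}

\begin{proof}
For the first assertion we may assume $p\geq q$, by conjugating the partitions. Put $r=nq$ and $L=p\lambda_1$. Weyl's dimension formula gives
$$
c(p,q)\leq\dim S^{\lambda(p,q)}\CC^r\leq\prod_{1\leq i<j\leq r}\Big(1+\frac{L}{j-i}\Big)\leq\binom{L+r}{r}^r\leq\Big(e\Big(1+\frac Lr\Big)\Big)^{r^2}.
$$
The logarithm of the last term is $O(g(p,q))$.

By the spanning theorem for the Kronecker quiver with three arrows,
\begin{equation}\label{eq:Krank}
\K(p,q)\text{ is the rank of }\det(u_1\otimes v_1+u_2\otimes v_2+u_3\otimes v_3)
\end{equation}
as a polynomial in $u\in M_p^3$ and $v\in M_q^3$. So $\K$ is symmetric, and we again assume $p\geq q$. By Cauchy's formula, $\K(p,q)$ is the sum of the squares of all Littlewood-Richardson coefficients whose upper partition fits in the rectangle $(p^q)$; see \cite[Section 4.1]{CDW}. In particular $\K(p,q)\geq p+1$, which suffices for $q<18$.

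For $q\geq18$, put $r=\lfloor q/6\rfloor$ and $k=\lfloor p/q\rfloor$. We use the hive model \cite{KT} on the triangle $\{(i,j,l)\in\NN^3:i+j+l=r\}$. The function $2k(ij+jl+li)$ satisfies each rhombus inequality with slack $2k$. It remains a hive if we add arbitrary integers from $[0,k]$ at the $\binom{r-1}{2}$ interior points.

Up to a linear function, these hives have boundary $(\eta,\eta,\theta)$, where $\eta=4k(r-1,\dots,1,0)$ and $\theta_i=\eta_i+2k(r-1)$. Since $\theta_1=6k(r-1)\leq p$, we get $\K(p,q)\geq(k+1)^{\binom{r-1}{2}}$. Finally $r\geq3$ and $(k+1)^2\geq1+p/q$, which gives the claim.
\end{proof}

\subsection{A key construction}

Let $\alpha,\beta$ be dimension vectors, $G=G_\alpha\times G_\beta$ and $N=\dim(R_\alpha\times R_\beta)$. For $\gamma\leq\alpha,\beta$, consider Schofield's variety
$$
Z_\gamma=\{(X,Y,\phi):\ \phi\in\Hom(X,Y)\text{ has rank vector }\gamma\}.
$$
It is a homogeneous vector bundle over the $G$-orbit formed by the tuples of linear maps of rank $\gamma$, so it is irreducible. Its fibre $\Lambda$ over a tuple in normal form consists of all pairs
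\begin{equation}\label{eq:blocks}
X=\begin{pmatrix}X'&*\\0&I\end{pmatrix},\qquad Y=\begin{pmatrix}I&*\\0&Y'\end{pmatrix}.
\end{equation}
Here $X'=\ker\phi$ and $Y'=\coker\phi$. The blocks $X'$, $I$, $Y'$ and the two blocks $*$ are independent coordinates on $\Lambda$. The stabilizer of $\phi$ is connected. So an irreducible $G$-stable closed subset of $Z_\gamma$ meets $\Lambda$ in an irreducible subset of the same codimension.

For $\phi\in\Hom(X,Y)$ and $\psi\in\Ext(X,Y)^*$, define a linear form on $R_\alpha\times R_\beta$ by
$$
\omega(\phi,\psi):(\xi,\eta)\longmapsto\psi(\eta\phi-\phi\xi).
$$
Let $\omega_1(\phi,\psi)$ be its restriction to $R_\alpha$. The elements $\phi\xi$ are all the tuples with values in the image of $\phi$. The elements $\eta\phi$ are all the tuples that vanish on $\ker\phi$. Hence, for $\psi\neq0$,
\begin{align}
\omega_1(\phi,\psi)=0&\ \Longrightarrow\ \Ext(X,\coker\phi)\neq0,\label{eq:w1}\\
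\omega(\phi,\psi)=0&\ \Longrightarrow\ \Ext(\ker\phi,\coker\phi)\neq0.\label{eq:w}
\end{align}
If $d_{X,Y}$ is square of corank one and $\phi,\psi\neq0$, then by Jacobi's formula
\begin{equation}\label{eq:jacobi}
d\Delta\text{ is a nonzero multiple of }\omega(\phi,\psi).
\end{equation}
The next lemma is a standard tangent space argument; compare \cite{CB}.

\begin{lemma}\label{lem:conormal}
At a general point of an irreducible subvariety $S\subset R_\alpha\times R_\beta$, all the forms $\omega(\phi,\psi)$ are conormal to $S$.
\end{lemma}

\begin{proof}
The spaces $\Hom(X,Y)$ form a vector bundle over a dense open subset of $S$. Extend $\phi$ to a local section and differentiate $d_{X,Y}(\phi)=0$ along a tangent vector $(\xi,\eta)$. This gives $\eta\phi-\phi\xi=-d_{X,Y}(\dot\phi)$, which is killed by $\psi$.
\end{proof}

\subsection{Jumping divisors}

Assume $\ext(\alpha,\beta)=0$. A \emph{jumping divisor} is an irreducible component of codimension one of the locus $\{\Ext(X,Y)\neq0\}$. It is $G$-stable. We call it \emph{mixed} if it dominates both $R_\alpha$ and $R_\beta$. Otherwise it has the form $E\times R_\beta$ or $R_\alpha\times E$. For an orthogonal pair, the jumping divisors are the components of $\Theta$.

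A \emph{subpair} of $(\alpha,\beta)$ is an orthogonal pair $(\alpha',\beta')$ with $\alpha'\into\alpha$ and $\beta\onto\beta'$.

\begin{lemma}\label{lem:div}
Assume $\ext(\alpha,\beta)=0$, and let $D$ be a jumping divisor.
\begin{enumerate}
\item If $D=R_\alpha\times E$, then every $Y\in E$ has a quotient of some dimension $\beta'$ with $\ext(\alpha,\beta')>0$.
\item If $D$ is mixed, then $\dim\Ext(X,Y)=1$ at its general point. If moreover the pair is orthogonal, then $\partial_X\Delta$ and $\partial_Y\Delta$ are nonzero there.
\item If $D$ is mixed, then some subpair of $(\alpha,\beta)$ has a mixed jumping divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi=\langle\alpha,\beta\rangle\geq0$, and let $e\geq1$ be the general value of $\dim\Ext$ on $D$. Let $\cH$ be the bundle of homomorphisms over the open subset of $D$ where this value is taken. Its dimension is $N-1+\chi+e$. Let $\gamma$ be the rank of its general member. The image of $Z_\gamma$ is dense in $D$ or in $R_\alpha\times R_\beta$, so
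$$\dim Z_\gamma\leq\max(N-1+\chi+e,\ N+\chi)=\dim\cH.$$
Thus a general point of $\cH$ is a general point of $Z_\gamma$.

(1) By Lemma~\ref{lem:conormal}, $\omega_1$ vanishes at such a point. By \eqref{eq:w1}, $\Ext(X,Y')\neq0$ on all of $\Lambda$. Since $D$ dominates $R_\alpha$, every element of $R_\alpha$ is conjugate to an $X$ as in \eqref{eq:blocks}. The block $Y'$ is independent of $X$. Hence $\ext(\alpha,\beta-\gamma)>0$, and we take $\beta'=\beta-\gamma$.

(2) Since $D$ is mixed, $\alpha-\gamma\into\alpha$ and $\beta\onto\beta-\gamma$. By \eqref{eq:onto}, $\ext(\alpha-\gamma,\beta-\gamma)=0$. So $\Ext(\ker\phi,\coker\phi)=0$ at a general point of $Z_\gamma$. By \eqref{eq:w}, the map $\psi\mapsto\omega(\phi,\psi)$ is then injective. It takes values in the conormal line of $D$, so $e=1$.

For an orthogonal pair, \eqref{eq:jacobi} now gives $d\Delta\neq0$. Both partial differentials are nonzero because both projections of $D$ are generically submersive.

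(3) We use induction on $|\beta|$. If $\chi=0$, the pair itself will do. Assume $\chi>0$. By the proof of (2), the kernels of $\phi\mapsto\omega(\phi,\psi)$, for $\psi\neq0$, form a subbundle $\cH'\subset\cH$ of rank $\chi$ over a dense open subset of $D$. Let $\gamma'\neq0$ be the rank of its general member. As above, $\alpha-\gamma'\into\alpha$, $\beta\onto\beta-\gamma'$ and $\ext(\alpha-\gamma',\beta-\gamma')=0$. Moreover,
$$\dim Z_{\gamma'}\leq N+\chi=\dim\cH'+1 .$$
By \eqref{eq:w}, $\Ext(\ker\phi,\coker\phi)\neq0$ on $\cH'$. So the closure of $\cH'$ meets the fibre \eqref{eq:blocks} of $Z_{\gamma'}$ in the preimage of a jumping divisor $D'$ of $(\alpha-\gamma',\beta-\gamma')$.

Suppose $D'=E\times R_{\beta-\gamma'}$. Since $\cH'$ dominates $R_\alpha$, a general $X$ has a subrepresentation in $E$. Every $Y$ has a quotient of dimension $\beta-\gamma'$. Then \eqref{eq:onto} gives $\ext(\alpha,\beta)>0$, a contradiction. The other product form is excluded in the same way. So $D'$ is mixed, and the induction hypothesis applies to it.
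\end{proof}

\begin{lemma}\label{lem:gauss}
Let $D$ be a flat mixed component of $\Theta$. For general $X$ and each component $F$ of the fibre of $D$ over $X$, the forms $\partial_X\Delta(X,Y)$, $Y\in F$, lie on one line. The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:div}(2), both partial differentials are nonzero on a dense open subset of $F$. There the tangent space of $F$ is $\ker\partial_Y\Delta$. By flatness, the derivative of $\partial_X\Delta$ along $F$ vanishes on $\ker\partial_X\Delta$, so it is a multiple of $\partial_X\Delta$. Hence the line $\CC\,\partial_X\Delta$ is constant on $F$.
\end{proof}

\subsection{Comparing the curvature of two pairs}

From now on $(\alpha,\beta)$ is orthogonal.

\begin{lemma}\label{lem:induce}
Let $(\alpha',\beta')$ be a subpair, with determinant $\Delta'$ and a mixed component $D'$. Let $D$ be the closure of the set of $(X,Y)$ having a subrepresentation $X'$ and a quotient $Y'$ with $(X',Y')\in D'$. Then $D$ is a mixed component of $\Theta$. It is curved if and only if $D'$ is.
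\end{lemma}

We say that $D$ is \emph{induced} by $D'$.

\begin{proof}
Let $U\subset R_\alpha$ be the space of block triangular representations with a subrepresentation of dimension $\alpha'$. Define $V\subset R_\beta$ similarly, with a quotient of dimension $\beta'$. The variety $(G_\alpha\times U)\times(G_\beta\times V)$ has a dominant map $u$ to $R_\alpha\times R_\beta$, given by the action. It also has a projection $v$ to $R_{\alpha'}\times R_{\beta'}$.

The hypersurface $v^{-1}(D')$ is irreducible and dominates both $G_\alpha\times U$ and $G_\beta\times V$. So $u$ is a product of two submersions at its general point. Hence $D$ has codimension at most one and dominates both factors. It lies in $\Theta$ by \eqref{eq:onto}.

By Lemma~\ref{lem:div}(2), $u^*\Delta$ and $v^*\Delta'$ are both reduced equations of $v^{-1}(D')$ near its general point. They differ by a unit there, which gives the last assertion.
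\end{proof}

\begin{lemma}\label{lem:sum}
Let $(\alpha_0,\beta)$ and $(\alpha_1,\beta)$ be orthogonal pairs whose weights on $G_\beta$ add up to that of $(\alpha,\beta)$. If $(\alpha_0,\beta)$ is curved, so is $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha=\alpha_0+\alpha_1$. Take a curved zero $(X_0,Y)$ with $Y$ general, and $X_1\in R_{\alpha_1}$ with $\Delta(X_1,Y)\neq0$. By multiplicativity, $(X_0\oplus X_1,Y)$ is a curved zero.

In general, let $P_x$ be the projective representation with $\Hom(P_x,Y)=Y_x$. The hypothesis says that $\alpha+\pi=\alpha_0+\alpha_1+\pi'$, where $\pi$ and $\pi'$ are dimension vectors of sums of copies of the $P_x$ with $\beta_x=0$. By the first case, $(\alpha+\pi,\beta)$ is curved.

Let $P$ be the projective of dimension $\pi$, and let $U$ be the affine space of all $X=\left(\begin{smallmatrix}P&*\\0&X''\end{smallmatrix}\right)$ with $X''\in R_\alpha$. The action map $G_{\alpha+\pi}\times U\to R_{\alpha+\pi}$ is a submersion, since the cokernel of its differential is $\Ext(P,X)=0$. The function $\Delta(P,\cdot)$ has no zero. So the pull-back of $\Delta$ is a unit times $\Delta(X'',Y)$, and $(\alpha,\beta)$ is curved.
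\end{proof}

\subsection{Flat pairs have smaller subpairs}

\begin{prop}\label{prop:key}
Let $(\alpha,\beta)$ be flat, with $\dim M_\alpha(\beta)\geq2$. Then it has a subpair $(\alpha',\beta')$ with $|\beta'|<|\beta|$ which has a mixed component.
\end{prop}

\begin{proof}
Write $M=M_\alpha(\beta)$.

\step{1}{A locus of codimension two.}

Suppose that $\Theta$ has no mixed component. Then $\Delta=f(X)s(Y)$. By Lemma~\ref{lem:div}(1) and \eqref{eq:ss}, $s$ has no semistable zero. So the projective variety $M$ is affine, which is absurd. Let therefore $D$ be a mixed component.

Take a general $(X,Y)\in D$, and let $F$ be the component through $Y$ of the fibre of $D$ over $X$. It is a $G_\beta$-stable hypersurface. As $Y$ is general in $R_\beta$, the differential of the quotient map has rank $\dim M\geq2$ at $Y$. So the semistable part of $F$ maps onto a closed subvariety of $M$ of positive dimension. Consequently every element of $\SI(\beta)_\alpha$ has a semistable zero on $F$.

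By Lemma~\ref{lem:gauss}, on $F$ the form $\partial_X\Delta(X,\cdot)$ is a multiple of a fixed form $\omega_0\neq0$. Choose $\xi$ with $\omega_0(\xi)\neq0$. The function $\partial_\xi\Delta(X,\cdot)$ belongs to $\SI(\beta)_\alpha$, and $\partial_X\Delta$ vanishes at each of its zeros on $F$. So the set
$$\{(X,Y)\in D:\ \partial_X\Delta=0,\ Y\text{ semistable}\}$$
has a nonempty fibre of codimension at most two over a general $X$. It is not dense in $D$, by Lemma~\ref{lem:div}(2). Hence it has an irreducible component $\Sigma$ of dimension $N-2$ that dominates $R_\alpha$. This component is $G$-stable. By Lemma~\ref{lem:div}(1) and \eqref{eq:ss}, every component of $\Theta$ containing $\Sigma$ is mixed.

\step{2}{Special homomorphisms along $\Sigma$.}

At a general point of $\Sigma$, let $h=\dim\Hom(X,Y)=\dim\Ext(X,Y)$. Let $r\leq2$ be the dimension of the projection to $R_\alpha^*$ of the conormal space of $\Sigma$. If $r=2$, then $\Sigma$ dominates $R_\beta$.

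Call $\phi\in\Hom(X,Y)$ \emph{special} if the map $\psi\mapsto\omega_1(\phi,\psi)$ is not injective. By Lemma~\ref{lem:conormal}, this map goes from a space of dimension $h$ to a space of dimension $r$. There are three possibilities.
\begin{itemize}
\item If $h=1$, every $\phi$ is special, by \eqref{eq:jacobi} and $\partial_X\Delta=0$.
\item If $h>r$, every $\phi$ is special.
\item Otherwise $h=r=2$. The special $\phi$ are then the zeros of a quadratic form on a plane, so they include a line.
\end{itemize}
So there is an irreducible $G$-stable family $\cB$ of special triples $(X,Y,\phi)$ which dominates $\Sigma$ and has dimension at least $N-1$. Unless $h=r=2$, we take for $\cB$ the whole bundle of homomorphisms.

Let $\gamma\neq0$ be the rank of a general member of $\cB$, and replace $\cB$ by its closure in $Z_\gamma$. We have $\alpha-\gamma\into\alpha$, and $\ext(\alpha,\beta-\gamma)=0$ by \eqref{eq:ss}. Therefore $\Ext(X,\coker\phi)=0$ at a general point of $Z_\gamma$. By \eqref{eq:w1}, $\cB\neq Z_\gamma$.

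\step{3}{The dimension count.}

The closure $S$ of the image of $Z_\gamma$ is irreducible and satisfies $\Sigma\subset S\subset\Theta$. If $S$ is a component of $\Theta$, it is mixed, and $\dim Z_\gamma\leq N$ by Lemma~\ref{lem:div}(2). Otherwise $S=\overline\Sigma$ and $\dim Z_\gamma\leq N-2+h$. Since $\cB\neq Z_\gamma$, this forces $h=r=2$.

In both cases $\cB$ is a hypersurface in $Z_\gamma$ and $S$ dominates $R_\beta$. In particular $\beta\onto\beta-\gamma$.

\step{4}{Conclusion.}

The hypersurface $\cB\cap\Lambda$ is a component of the proper closed subset $\{\Ext(X,Y')\neq0\}$ of $\Lambda$. So it is defined by one equation in the coordinates $(X,Y')$ of \eqref{eq:blocks}. Let $D'\subset R_\alpha\times R_{\beta-\gamma}$ be the closure of the $G_\alpha$-translates of its image. Since $\cB$ dominates $R_\alpha$, the fibre of $D'$ over a general $X$ is nonempty of codimension at most one. Hence $D'$ is a jumping divisor of $(\alpha,\beta-\gamma)$ that dominates $R_\alpha$.

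If $D'$ were of the form $R_\alpha\times E$, then Lemma~\ref{lem:div}(1), applied to $\coker\phi$ for a general member of $\cB$, would contradict \eqref{eq:ss}. So $D'$ is mixed. Lemma~\ref{lem:div}(3) gives a subpair of $(\alpha,\beta-\gamma)$ with a mixed component. By Step 3 it is also a subpair of $(\alpha,\beta)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof in the curved case}\label{sec:curved}

We prove Theorem~\ref{th:geo}(1). Let $(X,Y)$ be a curved zero. Since $d\Delta\neq0$, the map $d_{X,Y}$ has corank one. Choose bases in which it is $\operatorname{diag}(0,1,\dots,1)$, and compute determinants in these bases. Choose $\xi_0,\xi_1\in R_\alpha$ and $\eta_0,\eta_1\in R_\beta$ such that, at $(X,Y)$,
$$
\partial_{\xi_0}\Delta=\partial_{\eta_0}\Delta=1,\qquad
\partial_{\xi_1}\Delta=\partial_{\eta_1}\Delta=0,\qquad
\partial_{\xi_1}\partial_{\eta_1}\Delta=1 .
$$
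Put $A_i=d_{\xi_i,0}$ and $B_i=d_{0,\eta_i}$. The upper left entries of $A_0$ and $B_0$ equal $1$, and those of $A_1$ and $B_1$ equal $0$.

For $x_0,x_1\in M_p$, $y_0,y_1\in M_q$ and $t\in\CC$, consider
\begin{align*}
X_t&=X\otimes1+t\,\xi_1\otimes x_1^{T}+t^2\,\xi_0\otimes x_0^{T}\in R_{p\alpha},\\
Y_t&=Y\otimes1+t\,\eta_1\otimes y_1+t^2\,\eta_0\otimes y_0\in R_{q\beta}.
\end{align*}
Let $x_i$ act on the first factor of $\CC^p\otimes\CC^q$ and $y_j$ on the second, so that they commute. Then
$$
d_{X_t,Y_t}=d_{X,Y}\otimes1+t(A_1\otimes x_1+B_1\otimes y_1)+t^2(A_0\otimes x_0+B_0\otimes y_0).
$$
Split off the upper left block, of size $pq$. The lower right block is $1+O(t)$, and its Schur complement is
$$
t^2\big(x_0+y_0+\kappa x_1^2+\kappa'y_1^2+\kappa''x_1y_1\big)+O(t^3).
$$
The scalars $\kappa,\kappa',\kappa''$ do not depend on $p$ and $q$. The case $p=q=1$ shows that $\kappa''=\partial_{\xi_1}\partial_{\eta_1}\Delta=1$. After the changes of variables $\tilde x_0=x_0+\kappa x_1^2$ and $\tilde y_0=y_0+\kappa'y_1^2$, we get
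\begin{equation}\label{eq:limit}
\lim_{t\to0}t^{-2pq}\Delta_{p,q}(X_t,Y_t)=\det(\tilde x_0\otimes1+1\otimes\tilde y_0+x_1\otimes y_1).
\end{equation}

The right side is the restriction of \eqref{eq:Krank} to $u_2=1$ and $v_1=1$. A general triple can be moved into these slices by left multiplication, and this only rescales the determinant. So the right side has rank $\K(p,q)$. An invertible matrix of values of the limit stays invertible for small $t\neq0$. Hence $\Delta_{p,q}$ has rank at least $\K(p,q)$. \qed

\medskip

A product of binomials grows at most exponentially along $p=q$. By Lemma~\ref{lem:growth}, we deduce:
\begin{equation}\label{eq:tameflat}
\text{a tame pair is flat.}
\end{equation}

\subsection{Proof in the flat case}

We prove Theorem~\ref{th:geo}(2) by induction on $|\beta|$ and, for fixed $\beta$, on $\alpha\circ\beta$. If $\dim M_\alpha(\beta)\leq1$, the pair is tame. Otherwise Proposition~\ref{prop:key} gives a subpair $(\alpha',\beta')$ with $|\beta'|<|\beta|$ and a mixed component $D'$. Let $D$ be the component induced by $D'$. Write
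$$\Delta=\Delta_0\Delta_1,$$
where $\Delta_1$ is an irreducible equation of $D$. Both factors are semi-invariants, since $G$ is connected.

\step{1}{Two tame pairs.}

The pair $(\alpha',\beta')$ is flat by Lemma~\ref{lem:induce}, so it is tame by induction.

For $i=0,1$, choose an orthogonal pair $(\alpha_i,\beta)$ such that $\Delta_i(X,\cdot)\in\SI(\beta)_{\alpha_i}$. The pair $(\alpha_0,\beta)$ is flat by Lemma~\ref{lem:sum}. Since $D$ is mixed, $\SI(\beta)_{\alpha_1}$ contains two independent functions $f$ and $f'$. The subspaces $f\SI(\beta)_{\alpha_0}$ and $f'\SI(\beta)_{\alpha_0}$ of $\SI(\beta)_\alpha$ are distinct, for otherwise $f/f'$ would be algebraic over $\CC$. So $\alpha_0\circ\beta<\alpha\circ\beta$, and $(\alpha_0,\beta)$ is tame by induction.

\step{2}{A factorization of $\Delta_{p,q}$.}

Fix $q$. Choose $p$ such that $\SI(q\beta)_{p\alpha}$ embeds $M_\alpha(q\beta)$. Then the rational map $Y\mapsto[\Delta_{p,q}(\cdot,Y)]$ has an image of dimension $d(q)$.

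By \eqref{eq:sch}, $(p\alpha',q\beta')$ is a subpair of $(p\alpha,q\beta)$. Let $A$ be a reduced equation of the union of the components of $\Theta_{p,q}$ induced by its mixed components. Write $\Delta_{p,q}=AB$. Then
\begin{equation}\label{eq:dAB}
d(q)\leq d_A+d_B,
\end{equation}
where $d_A$ and $d_B$ are the dimensions of the images of $Y\mapsto[A(\cdot,Y)]$ and $Y\mapsto[B(\cdot,Y)]$. We bound both independently of $p$.

\step{3}{The factor $A$.}

Choose integers $\ell_x$ with $\ell_{ha}>\ell_{ta}$ for every arrow $a$. The one-parameter subgroup $(t^{\ell_x})_x$ gives $\CC[R_{p\alpha}]$ a positive grading. A semi-invariant of weight $\tau$ is homogeneous of degree $|p\sum_x\tau_x\ell_x\alpha_x|$, which is a multiple of $p$. The degree of $\Delta_{p,q}(\cdot,Y)$ is $kpq$, with $k$ independent of $p$ and $q$. So, for general $Y$, the polynomial $A(\cdot,Y)$ has at most $kq$ irreducible factors. It is square-free by Lemma~\ref{lem:div}(2).

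The pair $(p\alpha',q\beta')$ is tame, hence flat by \eqref{eq:tameflat}. By Lemma~\ref{lem:induce}, all components of $\{A=0\}$ are flat. On them $\partial_Y\Delta_{p,q}=B\,\partial_YA$, and this is generically nonzero. By Lemma~\ref{lem:gauss}, $\partial_YA$ stays on one line along each component of $\{A(\cdot,Y)=0\}$.

Hence the vectors $\eta$ for which $\partial_\eta A(\cdot,Y)$ vanishes on this hypersurface form a subspace of codimension at most $kq$. For such $\eta$, the polynomial $\partial_\eta A(\cdot,Y)$ is divisible by $A(\cdot,Y)$ and has the same degree, so it is a scalar multiple of it. Thus $d_A\leq kq$.

\step{4}{The factor $B$.}

Restrict to direct sums $X=X_1\oplus\dots\oplus X_p$ and $Y=Y_1\oplus\dots\oplus Y_q$. There $\Delta_{p,q}=\pm\prod_{i,j}\Delta(X_i,Y_j)$. We claim that $A$ vanishes whenever some $(X_i,Y_j)$ lies in $D$.

Consider the direct sums for the subpair, and among them the irreducible hypersurface $\{(X'_i,Y'_j)\in D'\}$. Some irreducible factor of the determinant $\Delta'_{p,q}$ of $(p\alpha',q\beta')$ vanishes on it. The hypersurface dominates both $R_{\alpha'}^p$ and $R_{\beta'}^q$, and $\Delta'_{p,q}$ is not identically zero on direct sums. So this factor involves both variables and defines a mixed component. The component that it induces contains every direct sum with $(X_i,Y_j)\in D$. This proves the claim.

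The polynomials $\Delta_1(X_i,Y_j)$ are irreducible and pairwise non-proportional, so their product divides the restriction of $A$. Hence the restriction of $B$ divides $\prod_{i,j}\Delta_0(X_i,Y_j)$.

Let $\tau$ be the weight of $B$ in $Y$. As a function of $Y_1$, the quotient in this last division is a nonzero semi-invariant on $R_\beta$ of weight $\langle p\alpha_0,\cdot\rangle-\tau$. By Section~\ref{sec:det}, this is the weight of an orthogonal pair $(\delta,\beta)$. Then $(\delta,q\beta)$ is also orthogonal. Multiplication by a nonzero element of $\SI(q\beta)_\delta$ sends all the functions $B(X,\cdot)$ into $\SI(q\beta)_{p\alpha_0}$. Therefore $d_B\leq\dim M_{\alpha_0}(q\beta)$.

\step{5}{Conclusion.}

By Step 1, $\dim M_{\alpha_0}(q\beta)=O(q)$. So \eqref{eq:dAB} gives $d(q)=O(q)$, and the pair is tame by \eqref{eq:tame}. \qed

\subsection{Back to partitions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
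Apply Theorem~\ref{th:geo} to the pair in \eqref{eq:LR}. A flat pair gives the product formula, and a curved pair gives $c\geq\K$. The two cases exclude each other, as in \eqref{eq:tameflat}. Since $\K$ is itself a bidilation function, Lemma~\ref{lem:growth} shows that $\log\K$ has the order of $g$. It also shows that $c\leq\K^C$ for some $C$.
\end{proof}

Corollary~\ref{cor:one} follows at once.

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Assume that the pair is tame. By Section~\ref{sec:stable}, the stable factors of a general $Y\in R_{q\beta}$ can be grouped into $q$ representations of dimension $\beta$. In an adapted basis, an element of $\cR(q)_p$ takes the same value at $Y$ and at their direct sum. So $\rho_{p,q}$ is injective. Symmetrically, for general $X\in R_{p\alpha}$, the function $\Delta_{p,q}(X,\cdot)$ is a product of $p$ elements of $\cR(q)_1$. These functions span $\cR(q)_p$.

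Assume that the pair is wild. Then $\log c(q,q)\geq\varepsilon_0q^2$ for some $\varepsilon_0>0$. The target of $\rho_{q,q}$ has dimension at most $c(q,1)^q=e^{O(q\log q)}$, so this map has a kernel for large $q$.

Suppose that $\cR(q)$ is generated in degrees at most $k\leq q$. Then $c(q,q)\leq\sum\prod_ic(k_i,q)$, where the sum is over the compositions $(k_i)$ of $q$ with parts at most $k$. The function $x\log(1+q/x)$ is increasing, so Lemma~\ref{lem:growth} gives
$$
\varepsilon_0q^2\leq q\log2+C\,qk\log(1+q/k)
$$
for a constant $C$. Since $x\log(1+1/x)\to0$ as $x\to0$, the ratio $k/q$ is bounded away from zero.
\end{proof}

\section{About the case $c_{\lambda,\mu}^\nu\geq3$}

One can decide in polynomial time which case of Theorem~\ref{th:main} occurs. By \eqref{eq:tame}, it suffices to compare $d(1)$ and $d(2)$. These are the dimensions of two hive polytopes, which linear programming computes.

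\begin{exple}
The last section of \cite{CR} studies Belkale's triple $\lambda=\mu=(3,3,2,2,1,1)$, $\nu=(4,4,4,3,3,2,2,2)$. There $c(1,1)=6$ and $c(p,1)$ has degree $6$. A product of binomials with $\sum b_i=6$ is at least $7$ at $(1,1)$, so this triple is wild. Hence $\log c(q,q)$ has order $q^2$, and $\cR(q)$ needs generators of degree at least linear in $q$.
\end{exple}

For $c_{\lambda,\mu}^\nu=3$, Theorem~\ref{th:main} leaves three possibilities:
$$
c(p,q)=\binom{2p+q}{q},\qquad c(p,q)=\binom{p+2q}{p},\qquad\text{or}\qquad c(p,q)\geq\K(p,q).
$$
All three occur. The first two are obtained by dilating a triple of multiplicity two, and the third by \eqref{eq:CDW}.

We have not proved that equality must hold in the third case. For $q=1$, such an equality would give the conjecture of \cite{KTT} on the value three, which Garber, Pak and Slonim \cite{GPS} proved for Kostka numbers. Our argument also gives no control of the exponent $C$ in terms of $c_{\lambda,\mu}^\nu$ alone.

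\end{document}
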